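\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\grad}{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal rates on large cylinders]{Optimal rates for variational problems on cylinders becoming large in several directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT: \ Let $u_\ell$ minimize $\int F(\grad u)-fu$ over $W_0^{1,q}(\ell\omega_1\times\omega_2)$, where $\omega_1\subset\R^p$, $f$ is defined on $\omega_2$, and $F$ is uniformly convex of power $q$-type but possibly not differentiable. Let $u_\infty$ be the minimizer on the cross section. For every $p$ we prove that
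$$\int_{r\omega_1\times\omega_2}|\grad(u_\ell-u_\infty)|^q\le C\,r^{p-1}\ell^{-\frac1{q-1}},\qquad 1\le r\le \ell/2,$$
and that $|u_\ell-u_\infty|$ is bounded there by a function on $\omega_2$ whose $W^{1,q}_0$ norm is $O(\ell^{-1/(q-1)})$. The case $p=1$ of the first estimate is due to Chipot, Mojsic and Roy. Examples show that the second estimate is optimal for all $p$ and $q$, and so is the first when $r=\ell/2$. For $p\ge2$ the local form of the first estimate is optimal at every scale $r$. We also treat $1<q<2$.

\section{Introduction}

Fix integers $1\le p\le n-1$ and nonempty bounded open sets $\omega_1\subset\R^p$, $\omega_2\subset\R^{n-p}$. Put $\Omega_\ell=\ell\omega_1\times\omega_2$. We split points as $X=(X_1,X_2)$ and vectors as $\xi=(\xi',\xi'')$ according to $\R^n=\R^p\times\R^{n-p}$. We write $Q_r(Z)=Z+(-r,r)^p$ and $Q_r=Q_r(0)$, and $|\cdot|_{q,O}$ for the norm of $L^q(O)$. Throughout,
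$$1<q<\infty,\qquad q'=\frac q{q-1},\qquad s\ge\max\{2,q\}.$$

\textit{Definition (Integrands of type $(q,s)$)}: \ A convex function $F:\R^n\to\R$ is of type $(q,s)$ if there are $\lambda,\Lambda,\alpha>0$ such that, for all $\xi,\eta\in\R^n$,
\begin{gather}
\lambda|\xi|^q-\Lambda\le F(\xi)\le\Lambda(1+|\xi|^q),\label{growth}\\
F(\xi)+F(\eta)-2F\Big(\frac{\xi+\eta}2\Big)\ge\alpha|\xi-\eta|^s(1+|\xi|+|\eta|)^{q-s}.\label{convex}
\end{gather}
For $s=q\ge2$, condition \eqref{convex} is the uniform convexity of power $q$-type used in \cite{CMR}. That paper assumes, in place of \eqref{growth}, the stronger condition
\begin{equation}\label{strong}
\lambda|\xi|^q\le F(\xi)\le\Lambda|\xi|^q .
\end{equation}
The choice $s=2$ covers $F(\xi)=|\xi|^q$ for $1<q<2$.

Let $F$ be of type $(q,s)$ and let $f\in W^{-1,q'}(\omega_2)$, with the norm dual to $|\grad\cdot|_{q,\omega_2}$. On a cylinder $\Omega=D\times\omega_2$ we write $\langle f,u\rangle_\Omega=\int_D\langle f,u(X_1,\cdot)\rangle\,dX_1$, and we set
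$$E_\Omega(u)=\int_\Omega F(\grad u)-\langle f,u\rangle_\Omega,\qquad E_{\omega_2}(u)=\int_{\omega_2}F(0,\grad_{X_2}u)-\langle f,u\rangle .$$
By coercivity and strict convexity there are unique $u_\ell\in W_0^{1,q}(\Omega_\ell)$ and $u_\infty\in W_0^{1,q}(\omega_2)$ with
$$E_{\Omega_\ell}(u_\ell)=\min_{W_0^{1,q}(\Omega_\ell)}E_{\Omega_\ell},\qquad E_{\omega_2}(u_\infty)=\min_{W_0^{1,q}(\omega_2)}E_{\omega_2}.$$
The question is how fast $u_\ell$ approaches $u_\infty$ as $\ell\to\infty$.

The rate is exponential for quadratic $F$ by Chipot and Yeressian \cite{CY}. Chipot and Xie \cite{CX} obtained an algebraic rate for $F(\xi)=|\xi|^q$. For integrands with no regularity, the known result is the main theorem of \cite{CMR}.

\begin{theorem}\label{cmr}\emph{[Chipot-Mojsic-Roy]}
Let $p=1$, let $\omega_1$ be an interval containing $0$, and let $f\in L^{q'}(\omega_2)$. If $F$ satisfies \eqref{convex} with $s=q\ge2$ and \eqref{strong}, then
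$$\int_{\Omega_{\ell/2}}|\grad(u_\ell-u_\infty)|^q\le A\,\ell^{-\frac1{q-1}}$$
with $A$ independent of $\ell$.
\end{theorem}

For $p>1$ and general $F$, the same paper proves pointwise convergence without a rate when $f\ge0$ and $\omega_1$ is a cube; see also \cite{C15}. It obtains an exponential rate when $q=2$ and the left side of \eqref{convex} is also at most a multiple of $|\xi-\eta|^2$.

Le Dret and Mokrane \cite{LM} later considered convex integrands with the structure
$$F(\xi)-F(0,\xi'')\asymp|\xi'|^q+k|\xi''|^{q-k}|\xi'|^k,\qquad 0\le k<q .$$
When $F(0,\cdot)$ is uniformly convex, they obtain an exponential rate for $k=0$. For $k>0$ they obtain a bound of order $\ell^{\,p-kq/(q-k)}$, which decays only if $p<kq/(q-k)$. Their structure condition does not follow from \eqref{convex} and \eqref{strong}.

Our main result gives a rate for every $p$ and every $q>1$. It needs no structure condition on $F$, no sign condition on $f$, and no condition on the shape of $\omega_1$.

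\begin{theorem}\label{main}
Let $F$ be of type $(q,s)$. There is a constant $C$, depending only on $n,q,s,\lambda,\Lambda,\alpha$ and on upper bounds for $\operatorname{diam}\omega_2$ and $\|f\|$, such that the following holds for all $d\ge1$.

\emph{(i)} There is $\phi_d\in W_0^{1,q}(\omega_2)$, independent of $\ell$ and $\omega_1$, such that
\begin{equation}\label{point}
|u_\ell(X)-u_\infty(X_2)|\le\phi_d(X_2),\qquad |\grad\phi_d|_{q,\omega_2}\le C\,d^{-\frac1{s-1}},
\end{equation}
for a.e.\ $X\in\Omega_\ell$ with $Q_d(X_1)\subset\ell\omega_1$.

\emph{(ii)} If $Q_d(Z)\subset\ell\omega_1$ and $1\le r\le d/4$, then
\begin{equation}\label{local}
\int_{Q_r(Z)\times\omega_2}|\grad(u_\ell-u_\infty)|^q\le C\,r^p\Big(r\,d^{\frac1{s-1}}\Big)^{-q/s}.
\end{equation}
For $s=q$ the right side is $C\,r^{p-1}d^{-1/(q-1)}$.
\end{theorem}

If $q>n-p$, then (i) and the Sobolev embedding give uniform convergence at the rate $d^{-1/(s-1)}$. In the form of Theorem \ref{cmr}, part (ii) reads as follows.

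\begin{corollary}\label{cor}
Let $\omega_1$ be star shaped about $0$ with $\frac12\overline{\omega_1}\subset\omega_1$, for instance a convex neighbourhood of $0$. If $s=q\ge2$, then for large $\ell$ and $1\le r\le\ell/2$,
$$\int_{\Omega_r}|\grad(u_\ell-u_\infty)|^q\le C\,r^{p-1}\ell^{-\frac1{q-1}},$$
where $C$ may now depend on $\omega_1$. For general $s$ the bound is $Cr^p(r\ell^{1/(s-1)})^{-q/s}$. In particular, the integral over $\Omega_{\ell/2}$ is at most $C\ell^{\,p-q/(s-1)}$.
\end{corollary}

Theorem \ref{cmr} is the case $p=1$, $s=q$. Even then, \eqref{point} adds information: it bounds $\int_{\omega_2}|u_\ell-u_\infty|^q\,dX_2$ by $C\ell^{-q/(q-1)}$ on almost every section of $\Omega_{\ell/2}$, which is a factor $\ell$ better than the bound given by Theorem \ref{cmr}. The next two theorems concern optimality.

\begin{theorem}\label{lower}
For all $n,p,q,s,\omega_1,\omega_2$ there are an integrand $F$ of type $(q,s)$, satisfying \eqref{strong} if $s=q$, a function $f\in L^\infty(\omega_2)$ and a nonzero $\psi\in C_c^\infty(\omega_2)$, $\psi\ge0$, such that for all $\ell\ge1$
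$$u_\infty-u_\ell\ge\ell^{-\frac1{s-1}}\psi(X_2)\quad\text{a.e.\ in }\Omega_\ell .$$
Consequently, for $\omega_1$ as in Corollary \ref{cor}, there is $c>0$ with
$$\int_{\Omega_{\ell/2}}|\grad(u_\ell-u_\infty)|^q\ge c\,\ell^{\,p-\frac q{s-1}}.$$
\end{theorem}

So \eqref{point} and the bound on $\Omega_{\ell/2}$ are optimal in all cases. In particular, the rate of Theorem \ref{cmr} cannot be improved, even for $q=2$. Moreover its literal statement is false for every $p\ge2$, since then $p-q'\ge0$.

For $s=q$, the mean energy of $u_\ell-u_\infty$ per unit cube of $\frac\ell2\omega_1$ is $O(\ell^{-q/(q-1)})$. One may hope that this bound holds on each unit cube. It does not: for $p\ge2$, estimate \eqref{local} is attained at every scale.

\begin{theorem}\label{conc}
Let $p\ge2$, $n=p+1$, $s=q\ge2$ and $\omega_2=(0,5)$. There are $F$ satisfying \eqref{convex} and \eqref{strong}, and constants $c,M>0$, with the following property. Whenever $1\le r\le\ell/4$, there are an open set $\omega_1\subset Q_9$, an $f\in W^{-1,q'}(\omega_2)$ with $\|f\|\le M$, and a point $Z$ with $Q_\ell(Z)\subset\ell\omega_1$, such that
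$$\int_{Q_r(Z)\times\omega_2}|\grad(u_\ell-u_\infty)|^q\ge c\,r^{p-1}\ell^{-\frac1{q-1}}.$$
\end{theorem}

A version with data independent of $\ell$ is Corollary \ref{fixed}. These two examples use non star shaped $\omega_1$ and $f\notin L^{q'}$. For $r$ much smaller than $d$, we do not determine the best form of \eqref{local} when $p=1$, when $s>q$, or under further restrictions on $\omega_1$ and $f$.

A cut-off argument, of the kind used in \cite{CX,LM}, controls only the mean of $|\grad(u_\ell-u_\infty)|^q$ over a large cube. To pass to a single section, we compare $u_\ell$ with all translates of one barrier and then average over the translations. Comparison with translates is the idea of the sliding method \cite{BN}, and it is used qualitatively in \cite[Section 4]{CMR}. For background on problems in growing cylinders see \cite{C02,C16}; for equations with absorption see \cite{D}.

Section 2 treats a one dimensional model, which explains the exponent and supplies a lemma needed later. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3. Section 4 contains the examples.

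\section{A one dimensional problem}

The slow rate comes from a corner of $F$ in the long directions. Consider $\int_{-\ell}^\ell|v'|+|v|^s$ with $v(\pm\ell)=1$ and $\ell\ge1$. If $t=\min|v|$, this energy is at least $2(1-t)+2\ell t^s$. Functions equal to $t$ except near the endpoints come arbitrarily close to that value. The best choice is $t=(s\ell)^{-1/(s-1)}$, so the boundary values leave a trace of this size along the whole interval.

If $|v|^s$ is replaced by a linear term, the boundary value survives completely on short intervals and not at all on long ones. We need a quantitative form of this fact. Let $\eps>0$ and $\mu=1/(2\ell)$. Call a bounded interval $T$ \emph{short} if $|T|=2\ell$ and \emph{long} if $|T|\ge8\ell$. Put $m(T)=\eps$ if $T$ is short and $m(T)=2\eps$ if $T$ is long, and set
$$\ex(v,T)=\int_T(|v'|+\mu|v|)-m(T).$$

\begin{lemma}\label{oned}
Let $v$ be absolutely continuous on $\overline T$ and equal to $\eps$ at both endpoints.

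\emph{(a)} If $T$ is short, then $\ex(v,T)\ge\sup_T|v-\eps|$.

\emph{(b)} If $T$ is long, then $\ex(v,T)\ge\frac\mu2\int_T|v|$. Moreover $\ex(v,T)\ge2|v(t)|$ for every $t\in T$ at distance at least $8\ell$ from both endpoints.
\end{lemma}

\begin{proof}
For (a), add the inequalities $\int_T|v'|\ge2\sup|v-\eps|$ and $\mu\int_T|v|\ge\eps-\sup|v-\eps|$.

For (b), let $(a,b)\subset T$ have length at least $8\ell$, and let $m_0=\min_{[a,b]}|v|$. Then
$$\int_a^b\Big(|v'|+\frac\mu2|v|\Big)\ge(|v(a)|-m_0)+(|v(b)|-m_0)+2m_0=|v(a)|+|v(b)| .$$
Apply this to $T$ for the first claim, and to the two components of $T\setminus\{t\}$ for the second.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $C$ denotes constants with the dependence stated in Theorem \ref{main}. Let $D\subset\R^p$ be bounded and open, and let $\Omega=D\times\omega_2$. Put
$$W^{1,q}_{lat}(\Omega)=\{v\in W^{1,q}(\Omega)\ :\ v(X_1,\cdot)\in W_0^{1,q}(\omega_2)\text{ for a.e.\ }X_1\}.$$
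This space contains $W^{1,q}_0(\Omega)$, and its elements satisfy Poincar\'e's inequality on almost every section. If $v\in W^{1,q}_{lat}(\Omega)$ and $\rho(X_1)$ is Lipschitz with compact support in $D$, then $\rho v\in W_0^{1,q}(\Omega)$. We also use the standard fact that
\begin{equation}\label{plus}
(\varphi-z)^+\in W_0^{1,q}(\Omega)\quad\text{if }\varphi\in W_0^{1,q}(\Omega)\text{ and }0\le z\in W^{1,q}(\Omega).
\end{equation}

Since $F$ need not be differentiable, we work with its subdifferential $\partial F$.

\begin{lemma}\label{sub}
If $\sigma\in\partial F(\xi)$ and $\tau\in\partial F(\eta)$, then $|\sigma|\le C(1+|\xi|)^{q-1}$ and
$$(\sigma-\tau)\cdot(\xi-\eta)\ge2\alpha|\xi-\eta|^s(1+|\xi|+|\eta|)^{q-s}.$$
\end{lemma}

\begin{proof}
By \eqref{growth}, $\sigma\cdot\zeta\le F(\xi+\zeta)-F(\xi)\le\Lambda(2+|\xi+\zeta|^q)$. Taking the supremum over $|\zeta|=1+|\xi|$ gives the first bound. For the second, add
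$$F\Big(\frac{\xi+\eta}2\Big)\ge F(\xi)+\frac12\sigma\cdot(\eta-\xi),\qquad F\Big(\frac{\xi+\eta}2\Big)\ge F(\eta)+\frac12\tau\cdot(\xi-\eta),$$
and use \eqref{convex}.
\end{proof}

We call $v\in W^{1,q}(\Omega)$ a \emph{supersolution} if there is a measurable field $\sigma$, called a \emph{flux} of $v$, such that $\sigma\in\partial F(\grad v)$ a.e.\ and
$$\int_\Omega\sigma\cdot\grad\varphi\ge\langle f,\varphi\rangle_\Omega\quad\text{for all }0\le\varphi\in W_0^{1,q}(\Omega).$$
\emph{Subsolutions} are defined by the reverse inequality, and \emph{solutions} by equality for all $\varphi\in W_0^{1,q}(\Omega)$. These notions are preserved by translation in $X_1$ and by restriction to a smaller $D$.

\begin{lemma}\label{comp}\emph{[Comparison]}
If $v$ is a subsolution, $z$ is a supersolution and $(v-z)^+\in W_0^{1,q}(\Omega)$, then $v\le z$.
\end{lemma}

\begin{proof}
Let $\sigma,\tau$ be fluxes of $v,z$. Testing with $(v-z)^+$ gives $\int_{\{v>z\}}(\sigma-\tau)\cdot\grad(v-z)\le0$. By Lemma \ref{sub}, $\grad(v-z)^+=0$, and so $(v-z)^+=0$.
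\end{proof}

Let $U^+$ and $U^-$ minimize $E_{\omega_2}$ over the nonnegative and the nonpositive elements of $W_0^{1,q}(\omega_2)$, respectively. Comparing their energies, and that of $u_\infty$, with $E_{\omega_2}(0)$ gives
\begin{equation}\label{apriori}
|\grad U^+|_{q,\omega_2}+|\grad U^-|_{q,\omega_2}+|\grad u_\infty|_{q,\omega_2}\le C .
\end{equation}
Let $\mathcal S(D)$ be the set of solutions $v\in W^{1,q}_{lat}(\Omega)$ with $U^-\le v\le U^+$.

\begin{lemma}\label{euler}
In $\Omega$, the function $u_\infty$ is a solution, $U^+$ is a supersolution and $U^-$ is a subsolution. If $g\in\{0,U^+,U^-\}$, then the minimizer of $E_\Omega$ over $g+W_0^{1,q}(\Omega)$ belongs to $\mathcal S(D)$.
\end{lemma}

\begin{proof}
For a bounded open set $O$, the functional $I(\xi)=\int_OF(\xi)$ is convex, finite and continuous on $L^q(O;\R^n)$. If $\sigma\in\partial I(\xi)$, then $\sigma\in\partial F(\xi)$ a.e.; to see this, replace $\xi$ by a rational vector on an arbitrary measurable subset of $O$.

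The sum and chain rules for subdifferentials \cite[Ch.~I, Propositions 5.6 and 5.7]{ET} therefore give the following. Let $L$ be a bounded linear map from a Banach space into $L^q(O;\R^n)$, let $h$ be a bounded linear form, and let $v$ minimize $I(Lv)-h(v)$ over a closed convex set $K$. Then there is $\sigma\in L^{q'}$ with $\sigma\in\partial F(Lv)$ a.e.\ and
$$\int_O\sigma\cdot L(z-v)\ge h(z-v)\quad\text{for all }z\in K .$$

With $O=\Omega$ and $L=\grad$, this shows that the minimizer $v$ over $g+W_0^{1,q}(\Omega)$ is a solution. With $O=\omega_2$ and $L=(0,\grad_{X_2})$, it gives fields $\sigma(X_2)\in\R^n$ for $u_\infty$ and $U^\pm$. For a test function $\varphi$ on $\Omega$, take $z=u_\infty\pm\varphi(X_1,\cdot)$ or $z=U^\pm\pm\varphi(X_1,\cdot)$, and integrate in $X_1$. Since $\sigma$ does not depend on $X_1$, we have $\int_\Omega\sigma'\cdot\grad_{X_1}\varphi=0$, and the first assertion follows.

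Finally $U^-\le g\le U^+$. Hence $(v-U^+)^+$ and $(U^--v)^+$ lie in $W_0^{1,q}(\Omega)$ by \eqref{plus}, and Lemma \ref{comp} gives $U^-\le v\le U^+$.
\end{proof}

Put $\rho_r(X_1)=\min\{1,(3-2|X_1|_\infty/r)^+\}$. This function equals $1$ on $Q_r$, vanishes outside $Q_{3r/2}$, and satisfies $|\grad\rho_r|\le2/r$. We use the normalized norm
$$\|g\|_r=\Big(r^{-p}\int_{Q_{2r}\times\omega_2}|g|^q\Big)^{1/q}.$$

\begin{proposition}\label{cacc}\emph{[Gradient estimate]}
Let $r\ge1$, $v\in\mathcal S(Q_{4r})$ and $w=v-u_\infty$. Then
\begin{equation}\label{c1}
\|\rho_r\grad w\|_r^s\le\frac Cr\,\|\rho_rw\|_r ,
\end{equation}
and
\begin{equation}\label{c2}
\|\rho_r\grad w\|_r\le C\,r^{-\frac1{s-1}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma$ and $\sigma_\infty$ be fluxes of $v$ and $u_\infty$. First take $\rho=\rho_{2r}$ and test the equation of $v$ with $\rho^qv$. We have $\sigma\cdot\grad v\ge F(\grad v)-F(0)\ge\lambda|\grad v|^q-2\Lambda$. With Lemma \ref{sub}, this gives
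\begin{multline*}
\lambda\int\rho^q|\grad v|^q\le Cr^p+C\int_{Q_{4r}}\rho^q\,|\grad_{X_2}v(X_1,\cdot)|_{q,\omega_2}\,dX_1\\
+C\int(\rho+\rho|\grad v|)^{q-1}|v| .
\end{multline*}
Young's inequality, the bound $|v|\le U^+-U^-$ and \eqref{apriori} yield $\int\rho^q|\grad v|^q\le Cr^p$. Therefore $H=1+|\grad v|+|\grad u_\infty|$ satisfies $\|H\|_r\le C$.

Now take $\rho=\rho_r$. Test the equations of $v$ and $u_\infty$ with $\rho^sw$ and subtract:
$$\int\rho^s(\sigma-\sigma_\infty)\cdot\grad w=-s\int\rho^{s-1}w\,(\sigma-\sigma_\infty)\cdot\grad\rho .$$
Since $\rho^{s-1}\le\rho$, Lemma \ref{sub} and H\"older's inequality give
$$r^{-p}\int|\rho\grad w|^sH^{q-s}\le\frac Cr\,r^{-p}\int|\rho w|H^{q-1}\le\frac Cr\,\|\rho w\|_r\|H\|_r^{q-1}.$$
Another application of H\"older's inequality, trivial if $s=q$, gives
$$\|\rho\grad w\|_r^s\le\|H\|_r^{s-q}\;r^{-p}\int|\rho\grad w|^sH^{q-s}.$$
This proves \eqref{c1}. As $\rho$ depends only on $X_1$, Poincar\'e's inequality on sections gives $\|\rho w\|_r\le C\|\rho\grad w\|_r$, and \eqref{c2} follows.
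\end{proof}

\textbf{Proof of Theorem \ref{main}} \ By Lemma \ref{euler}, $u_\ell\in\mathcal S(\ell\omega_1)$.

(i) If $d\le5$, take $\phi_d=U^+-U^-+|u_\infty|$. Suppose $d>5$ and put $R=d/5$. Let $W^\pm$ be the minimizer of $E_{Q_{4R}\times\omega_2}$ over $U^\pm+W_0^{1,q}(Q_{4R}\times\omega_2)$. By Lemma \ref{euler}, $W^\pm\in\mathcal S(Q_{4R})$.

Let $Z$ be any point with $Q_{4R}(Z)\subset\ell\omega_1$, and put $v(Y,X_2)=u_\ell(Z+Y,X_2)$. Then $v\in\mathcal S(Q_{4R})$, and
$$v-W^+=(U^+-W^+)-(U^+-v),\qquad W^--v=(W^--U^-)-(v-U^-).$$
By \eqref{plus}, the positive parts of both functions lie in $W_0^{1,q}(Q_{4R}\times\omega_2)$. Lemma \ref{comp} gives
$$W^-(Y,X_2)\le u_\ell(Z+Y,X_2)\le W^+(Y,X_2)\quad\text{for a.e.\ }(Y,X_2)\in Q_{4R}\times\omega_2 .$$

Let $D_d=\{X_1:Q_d(X_1)\subset\ell\omega_1\}$. If $X_1\in D_d$ and $Y\in Q_R$, then $Z=X_1-Y$ is an admissible centre. By Fubini's theorem and the change of variables $(Z,Y)\mapsto(Z+Y,Y)$, we obtain
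$$W^-(Y,X_2)\le u_\ell(X_1,X_2)\le W^+(Y,X_2)$$
for a.e.\ $(X_1,Y,X_2)\in D_d\times Q_R\times\omega_2$. The middle term does not depend on $Y$. Averaging in $Y$ shows that $|u_\ell-u_\infty|\le\phi_d$ a.e.\ on $D_d\times\omega_2$, where
$$\phi_d(X_2)=\frac1{|Q_R|}\int_{Q_R}\big(|W^+-u_\infty|+|W^--u_\infty|\big)(Y,X_2)\,dY .$$
This function is an average of elements of $W_0^{1,q}(\omega_2)$, so it lies in that space. It does not depend on $\ell$ or $\omega_1$. By Jensen's inequality and \eqref{c2},
$$|\grad\phi_d|_{q,\omega_2}\le\sum_\pm\|\rho_R\grad(W^\pm-u_\infty)\|_R\le C\,d^{-\frac1{s-1}} .$$

(ii) After a translation we may assume $Z=0$. Then $u_\ell\in\mathcal S(Q_{4r})$, and $Q_{2r}\subset D_{d/2}$. Put $w=u_\ell-u_\infty$. By (i) and Poincar\'e's inequality,
$$\|\rho_rw\|_r\le C|\phi_{d/2}|_{q,\omega_2}\le Cd^{-\frac1{s-1}}.$$
Inserting this in \eqref{c1} gives \eqref{local}. \qed
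\medskip

\textbf{Proof of Corollary \ref{cor}} \ Choose $\delta\in(0,1]$ such that $Q_\delta(Y)\subset\omega_1$ for all $Y\in\frac12\omega_1$, and let $\ell\ge4/\delta$. Put $r_1=\max\{1,\delta r/2\}$. Then $\delta r/2\le r_1\le r$ and $r_1\le\delta\ell/4$. The set $r\omega_1\subset\frac\ell2\omega_1$ is covered by cubes $Q_{r_1}(Z)$ with $Z\in r\omega_1$, whose number is bounded in terms of $\omega_1$. Apply \eqref{local} to each of them with $d=\delta\ell$. \qed

\section{Proof of Theorems \ref{lower} and \ref{conc} and an additional result}

Both examples start from a smooth integrand that is as flat as \eqref{convex} allows at several points. Let $S=\{-6,-5,\dots,6\}$. Define the even function $\Phi\in C^2(\R)$ by
$$\Phi(0)=\Phi'(0)=0,\qquad\Phi''(t)=\dist(t,S)^{s-2}(1+|t|)^{q-s},$$
where the first factor is $1$ if $s=2$. Put $B(\xi)=\sum_{i=1}^n\Phi(\xi_i)$.

\begin{lemma}\label{base}
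$B$ is of type $(q,s)$, and it satisfies \eqref{strong} if $s=q$. The same is true of $B+N$, for any convex, Lipschitz function $N\ge0$ that vanishes near $0$.
\end{lemma}

\begin{proof}
For $x<y$,
$$\Phi(x)+\Phi(y)-2\Phi\Big(\frac{x+y}2\Big)=\int_x^y\min\{t-x,y-t\}\,\Phi''(t)\,dt .$$
In the middle half of $[x,y]$, the points with $\dist(t,S)\ge(y-x)/104$ have measure at least $(y-x)/4$. So the integral is at least $c|x-y|^s(1+|x|+|y|)^{q-s}$. Apply this to a coordinate with $|\xi_i-\eta_i|\ge|\xi-\eta|/\sqrt n$. Since $q-s\le0$, we obtain \eqref{convex}.

Taking $\eta=-\xi$ in \eqref{convex} gives the lower bounds in \eqref{growth} and \eqref{strong}. The upper bounds follow from $\Phi''(t)\le|t|^{s-2}(1+|t|)^{q-s}$. The last assertion holds because $N$ is convex and $0\le N(\xi)\le C|\xi|^q$.
\end{proof}

\textbf{Proof of Theorem \ref{lower}} \ Let $\theta\in C^\infty(\R)$ be convex, with $\theta=0$ on $(-\infty,\frac14]$ and $\theta'=1$ on $[\frac12,\infty)$. Set
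$$F(\xi)=B(\xi)+\theta(|\xi'|+\xi_n).$$
Lemma \ref{base} applies to $F$. The function $F_0(\xi'')=F(0,\xi'')$ is of class $C^2$. The tangent inequality for $\theta$ shows that
\begin{equation}\label{corner}
(\tau,\grad F_0(\xi''))\in\partial F(0,\xi'')\quad\text{whenever }\tau\in\R^p,\ |\tau|\le\theta'(\xi_n).
\end{equation}

Fix a ball $O$ with $\overline O\subset\omega_2$. Choose $0\le u\in C_c^\infty(\omega_2)$ such that, on $O$, $u\ge1$ and $u-x_n$ is constant. Put $f=-\dv_{X_2}\grad F_0(\grad_{X_2}u)$. Then $f\in L^\infty(\omega_2)$, $f=0$ on $O$, and $u_\infty=u$ by convexity.

Fix a nonzero $\psi_0\in C_c^\infty(O)$ with $0\le\psi_0\le1$ and $|\grad\psi_0|\le\frac12$. For $0<t\le1$ let $z=u_\infty-t\psi_0$, so that $z\ge0$. On $O$ we have
$$\theta'(\partial_nz)=1,\qquad\dist(\partial_iz,S)\le t,\qquad|\partial_{ii}z|\le Ct\qquad(p<i\le n).$$
Outside the support of $\psi_0$ we have $z=u_\infty$. Hence, for some $C_0$ independent of $t$,
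$$\big|-\dv_{X_2}\grad F_0(\grad_{X_2}z)-f\big|=\mathbf 1_O\Big|\sum_{i>p}\Phi''(\partial_iz)\,\partial_{ii}z\Big|\le C_0t^{s-1}\mathbf 1_O .$$

Let $L=\sup_{\omega_1}|X_1|$, and define on $\Omega_\ell$
$$\sigma=\Big(-\frac{X_1}{L\ell}\,\mathbf 1_O(X_2),\ \grad F_0(\grad_{X_2}z)\Big).$$
By \eqref{corner}, $\sigma\in\partial F(\grad z)$. In the sense of distributions,
$$-\dv\sigma\ge f+\Big(\frac p{L\ell}-C_0t^{s-1}\Big)\mathbf 1_O .$$
Take $t=c_0\ell^{-1/(s-1)}$, where $0<c_0\le1$ and $C_0c_0^{s-1}\le1/L$. Then $z$ is a nonnegative supersolution in $\Omega_\ell$. By \eqref{plus} and Lemma \ref{comp}, $u_\ell\le z$. This is the first assertion, with $\psi=c_0\psi_0$. The second follows from Poincar\'e's inequality on each section. \qed
\medskip

In the next example the cross section is divided into layers. One layer carries the boundary values along the $x_1$-direction, and another carries them along the $x_2$-direction. The set $\omega_1$ is chosen so that the two layers are in conflict only where two strips of width $2r$ cross. The conflict is absorbed by a thin layer between them.
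\medskip

\textbf{Proof of Theorem \ref{conc}} \ We write $y=x_n$, and $e_n$ for the last basis vector. Constants $C$ now depend only on $p$ and $q$. Let $\kappa\in(0,\frac12]$ be a small number, to be fixed in terms of $p$ and $q$, and put
$$\mu=\frac1{2\ell},\qquad\eps=\Big(\frac{\kappa^{q+1}}\ell\Big)^{\frac1{q-1}},\qquad h=\eps\Big(\frac r\kappa\Big)^{\frac1{q-1}},\qquad\mathcal N=\eps r\ell^{p-2}.$$
Note that $\mu\le\frac18$, $h\le\kappa$ and $\eps/h\le\kappa^{1/(q-1)}$.
\smallskip

\emph{Step 1: the integrand and the force.} Let
$$P_0=P_4=0,\qquad P_1(\zeta)=P_3(\zeta)=\zeta_n^-,\qquad P_6(\zeta)=\zeta_n^+,$$
$$P_2(\zeta)=|\zeta_1|+|\zeta_n|,\qquad P_5(\zeta)=|\zeta_2|+|\zeta_n|,$$
where $t^\pm=\max\{\pm t,0\}$. Define
$$F(\xi)=B(\xi)+\max_{j\in S}\big\{6j\xi_n-3j^2+P_{|j|}(\xi-je_n)\big\}.$$
If $|\xi-je_n|\le\frac14$, the maximum is attained by the term of index $j$. Indeed, if $i=|k-j|\ge1$, the term of index $k$ minus the term of index $j$ is at most $-3i^2+\frac32i+(i+\frac12)\le0$. In particular the maximum is nonnegative and vanishes near $0$, so Lemma \ref{base} applies to $F$.

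Divide $\omega_2$ into the layers
$$I_1=(0,1),\quad I_2=(1,2),\quad I_3=(2,3-h),$$
$$I_4=(3-h,3),\quad I_5=(3,4),\quad I_6=(4,5).$$
Let $g(y)=\eps\min\{y,1,5-y\}$ and $\delta=\kappa\eps/\ell$. Since $|g'|<1$, a fine zigzag about $-g$ gives a continuous piecewise affine function $u$ with $|u'|=j$ on $I_j$, such that $\gamma=-u-g$ satisfies
$$\gamma(0)=\gamma(5)=0,\qquad|\gamma|\le\delta,\qquad\int_{I_2}\gamma=\int_{I_5}\gamma=0 .$$
Put
$$\sigma_\infty=\Phi'(u')+6u'+\mu(\mathbf 1_{I_6}-\mathbf 1_{I_1}),\qquad f=-\sigma_\infty' .$$
Then $|\sigma_\infty|\le C$, so $\|f\|\le C$. Define
\begin{align*}
G(y,\zeta)&=F(u'e_n+\zeta)-F(u'e_n)-\sigma_\infty\zeta_n,\\
R(y,\zeta)&=B(u'e_n+\zeta)-B(u'e_n)-\Phi'(u')\zeta_n,\\
P(y,\zeta)&=P_j(\zeta)+\mu(\mathbf 1_{I_1}-\mathbf 1_{I_6})(y)\,\zeta_n\qquad(y\in I_j).
\end{align*}
We have $P\ge0$, and $P\ge\mu|\zeta_n|$ on $I_1\cup I_6$. The function $R(y,\cdot)$ is convex and nonnegative. For $|\zeta|\le\frac14$ it equals $\sum_i\beta(\zeta_i)$, where $\beta(t)=|t|^q/(q(q-1))$. By the property of the maximum noted above,
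\begin{equation}\label{G}
G\ge P+R\ge0,\qquad G=P+R\ \text{ if }|\zeta|\le\tfrac14 .
\end{equation}
Since $G\ge0$, we have $u_\infty=u$. Moreover, for any choice of $\omega_1$, the function $w=u_\ell-u_\infty$ minimizes
$$J(v)=\int_{\Omega_\ell}G(y,\grad v)\quad\text{over }-u_\infty+W_0^{1,q}(\Omega_\ell),$$
because $J(v)-E_{\Omega_\ell}(u_\infty+v)$ is constant on this set.
\smallskip

\emph{Step 2: the domain.} Define $\omega_1$ by $\ell\omega_1=D$, where
$$D=Q_{9\ell}\setminus\big(\{|x_1|=\ell,\ |x_2|\le r\}\cup\{r\le|x_1|\le\ell,\ |x_2|=\ell\}\big).$$
For $i=1,2$, let $\mathcal T_i$ be the family of components of the intersections of $D$ with lines parallel to the $x_i$-axis. We give $\mathcal T_i$ the measure $dT$ for which $\int_D\varphi=\int_{\mathcal T_i}(\int_T\varphi)\,dT$, that is, Lebesgue measure on the lines and counting measure on each line.

Almost every $T\in\mathcal T_i$ is short or long in the sense of Section 2. Up to a null set, the short segments of $\mathcal T_i$ fill the set $A_i$, where
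$$A_1=Q_{9\ell}\cap\{|x_1|<\ell,\ |x_2|<r\},\qquad A_2=Q_{9\ell}\cap\{r<|x_1|<\ell,\ |x_2|<\ell\}.$$
We shall compare $J(w)$ with
$$J_0=\sum_{i=1}^2\int_{\mathcal T_i}m(T)\,dT+2\beta(\eps)\,|A_2\setminus A_1| .$$

\emph{Step 3: an upper bound for the energy.} We claim that
\begin{equation}\label{up}
J(w)\le J_0+C\kappa\mathcal N .
\end{equation}
Let $z_i(X_1)=\eps\big(1-\dist(X_1,A_i\cup\partial D)/\kappa\big)^+$. Let $z(X_1,y)$ be continuous in $y$ and affine on each layer, with the values
$$0,\quad z_1,\quad z_1,\quad z_1+(1-h)(z_2-z_1)^+,\quad z_2,\quad z_2,\quad0$$
at $y=0,1,2,3-h,3,4,5$. Then $|\grad z|\le C\eps/h$ on $\{z_1>z_2\}\times I_4$, and $|\grad z|\le C\eps/\kappa$ elsewhere. For small $\kappa$ both bounds are at most $\frac14$, so equality holds in \eqref{G} for $\zeta=\grad z$.

Since $\partial_yz\ge0$ on $I_1\cup I_3$ and $\partial_yz\le0$ on $I_6$,
$$\int_{\Omega_\ell}P(y,\grad z)=\sum_{i=1}^2\int_D(|\partial_iz_i|+\mu z_i).$$
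Call a line parallel to the $x_i$-axis \emph{regular} if each of its constant coordinates is at distance more than $\kappa$ from $\pm r$, $\pm\ell$ and $\pm9\ell$. On a regular line, $z_i=\eps$ on the short segments, and $z_i=\eps(1-\dist(\cdot,\partial T)/\kappa)^+$ on each long segment $T$. So each such segment contributes at most $m(T)+\mu\eps\kappa$. The total measure of $\mathcal T_i$ is at most $C\ell^{p-1}$.

The other lines that meet $D$ have measure at most $C\kappa\ell^{p-2}$, and each contributes at most $C\eps$. Indeed, $z_i$ is the maximum of boundedly many functions $\eps(1-\dist(\cdot,V)/\kappa)^+$ with $V$ convex, and each of these has variation at most $2\eps$ along any line. Thus
$$\int_{\Omega_\ell}P(y,\grad z)\le\sum_{i=1}^2\int_{\mathcal T_i}m(T)\,dT+C\kappa\eps\ell^{p-2}.$$

We turn to $R$. Let $\Gamma$ be the closed $\kappa$-neighbourhood of $A_1\cup\partial A_2\cup\partial D$, so that $|\Gamma|\le Cr\ell^{p-1}$. On $D\setminus\Gamma$ we have $z_1=0$, and $z_2=\eps\mathbf 1_{A_2}$ is locally constant. There $\int_0^5R(y,\grad z)\,dy=2\beta(\eps)\mathbf 1_{A_2}$.

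Next, $\{z_1>z_2\}\subset\{|x_1|<r,\ |x_2|<r+\kappa\}$. This is because, when $|x_1|\ge r$, the point of $\overline{A_1}$ nearest to $X_1$ lies in $\overline{A_2}$. By the choice of $\eps$ and $h$,
\begin{align*}
\int_{\Omega_\ell}R(y,\grad z)&\le2\beta(\eps)|A_2\setminus A_1|+C\Big(\frac\eps\kappa\Big)^qr\ell^{p-1}+C\Big(\frac\eps h\Big)^qh\,r^2\ell^{p-2}\\
&\le2\beta(\eps)|A_2\setminus A_1|+C\kappa\mathcal N .
\end{align*}

It remains to correct the boundary values. On $\partial D\times\omega_2$ we have $z=g$. Put
$$\tilde z=z+\big(1-\dist(X_1,\partial D)/\delta\big)^+\gamma(y).$$
Then $u_\infty+\tilde z$ is Lipschitz and vanishes on $\partial\Omega_\ell$, so $\tilde z$ is admissible. We have $|\grad\tilde z|\le C$, and $\tilde z=z$ outside a set of measure at most $C\delta\ell^{p-1}\le C\kappa\mathcal N$. Hence $J(w)\le J(\tilde z)\le J(z)+C\kappa\mathcal N$, which proves \eqref{up}.
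\smallskip

\emph{Step 4: a lower bound for the energy.} Define on $D$
$$v_1=\int_{I_2}w\,dy,\qquad v_2=\int_{I_5}w\,dy,$$
$$\Theta=\int_{I_2\cup I_5}|\partial_yw|\,dy,\qquad\Xi=\int_{I_3}(\partial_yw)^-dy .$$
The mean value conditions on $\gamma$ give $v_i-\eps\in W_0^{1,q}(D)$. So Lemma \ref{oned} applies to $v_i$ on a.e.\ $T\in\mathcal T_i$. Put
$$\mathcal E_i=\int_{\mathcal T_i}\ex(v_i,T)\,dT\ge0 .$$

Fix $X_1$ outside a null set and write $w(y)=w(X_1,y)$. Then $w(0)=w(5)=0$, and
\begin{equation}\label{osc}
\max_{\overline{I_2}}|w-v_1|+\max_{\overline{I_5}}|w-v_2|\le\Theta .
\end{equation}
The layers $I_1$ and $I_6$ contribute at least $\mu|w(1)|+\mu|w(4)|$ to $\int_0^5P\,dy$. Therefore
$$\int_0^5P(y,\grad w)\,dy\ge\sum_{i=1}^2(|\partial_iv_i|+\mu|v_i|)+(1-\mu)\Theta+\Xi .$$

For $X_1\in A_2\setminus A_1$, bound $R$ from below by its tangent plane at $\eps e_n$ when $2<y<3$, by its tangent plane at $-\eps e_n$ when $4<y<5$, and by $0$ otherwise. Using \eqref{osc} and $\beta'(\eps)\le\kappa^{q+1}/\ell\le\mu/4$, we get
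\begin{align*}
\int_0^5R(y,\grad w)\,dy&\ge2\beta(\eps)+\beta'(\eps)\big(w(3)-w(2)+w(4)-2\eps\big)\\
&\ge2\beta(\eps)-\frac\mu4\big(|v_1|+2|v_2-\eps|+2\Theta\big).
\end{align*}
For other $X_1$ we use $R\ge0$. The set $A_2\setminus A_1$ is covered by long segments of $\mathcal T_1$ and by short segments of $\mathcal T_2$. Lemma \ref{oned} thus gives
$$\frac\mu4\int_{A_2\setminus A_1}|v_1|\le\frac12\mathcal E_1,\qquad\frac\mu2\int_{A_2\setminus A_1}|v_2-\eps|\le\frac12\mathcal E_2 .$$
Integrating over $D$, and using \eqref{G} and $1-\frac32\mu\ge\frac12$, we obtain
$$J(w)\ge J_0+\frac12\Big(\mathcal E_1+\mathcal E_2+\int_D(\Theta+\Xi)\Big).$$
Together with \eqref{up}, this yields
\begin{equation}\label{excess}
\mathcal E_1+\mathcal E_2+\int_D(\Theta+\Xi)\le C\kappa\mathcal N .
\end{equation}

\emph{Step 5: concentration at the crossing.} Let $K=(-r,r)^2\times(-\ell,\ell)^{p-2}$, so that $\eps|K|=2^pr\mathcal N$. Each point of $K$ lies on a short segment of $\mathcal T_1$. It also lies on a long segment of $\mathcal T_2$, at distance at least $8\ell$ from the endpoints. By Lemma \ref{oned},
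$$\int_K(|v_1-\eps|+|v_2|)\le2r(\mathcal E_1+\mathcal E_2).$$
By \eqref{osc} and the definition of $\Xi$,
$$\int_{I_4}|\partial_yw|\,dy\ge w(3-h)-w(3)\ge v_1-v_2-\Theta-\Xi .$$
Integrate over $K$ and use \eqref{excess} and $r\ge1$. Fixing $\kappa$ small enough, we get
$$\int_{K\times I_4}|\partial_yw|\ge\eps|K|-C\kappa r\mathcal N\ge\frac12\eps|K| .$$
H\"older's inequality now gives
$$\int_{K\times I_4}|\grad w|^q\ge2^{-q}\eps^qh^{1-q}|K|=2^{p-q}\kappa\,\eps r\ell^{p-2}.$$

Up to a null set, $K$ is covered by at most $(2\ell/r)^{p-2}$ cubes $Q_r(Z)$ with $Z\in\{0\}^2\times[-\ell,\ell]^{p-2}$. Each such $Z$ satisfies $Q_\ell(Z)\subset D$. For one of these cubes, the integral of $|\grad w|^q$ over $Q_r(Z)\times\omega_2$ is at least $2^{2-q}\kappa\eps r^{p-1}$. Since $\eps$ is a fixed multiple of $\ell^{-1/(q-1)}$, the theorem follows. \qed
\medskip

The integrand just constructed does not depend on $r$ or $\ell$. This allows us to combine all scales in one example.

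\begin{corollary}\label{fixed}
Let $p,n,q,F$ be as in Theorem \ref{conc}, and let $\vartheta$ be a positive function with $\vartheta(d)\to0$ as $d\to\infty$. There are bounded open sets $\omega_1\subset\R^p$ and $\omega_2\subset\R$, an $f\in W^{-1,q'}(\omega_2)$, numbers $\ell_k,d_k\to\infty$ and points $Z_k$ with $Q_{d_k}(Z_k)\subset\ell_k\omega_1$, such that
$$\frac{d_k^{1/(q-1)}}{\vartheta(d_k)}\int_{Q_1(Z_k)\times\omega_2}|\grad(u_{\ell_k}-u_\infty)|^q\longrightarrow\infty .$$
\end{corollary}

\begin{proof}
Let $t_k=2^{-k}$. Choose $\ell_k$ so large that $d_k=t_k\ell_k\ge k+4$ and $\vartheta(d_k)\le t_k^{n+2}$. Let $\omega_1^k$ and $\sigma_\infty^k$ be given by the preceding proof for $r=1$ and $\ell=\ell_k$.

Take for $\omega_1$ a bounded union of disjoint translates of the sets $t_k\omega_1^k$. Take for $\omega_2$ a bounded union of disjoint intervals $(y_k,y_k+5t_k)$. Put $f=-\sigma'$, where $\sigma(y)=\sigma_\infty^k((y-y_k)/t_k)$ on the $k$-th interval. Since $\sigma$ is bounded, $f\in W^{-1,q'}(\omega_2)$.

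The minimization problems decouple over these pieces. For $\ell=\ell_k$, the problem on the product of the two $k$-th pieces is, up to a translation, the image of the problem of Theorem \ref{conc} under the scaling $u\mapsto t_ku(\cdot/t_k)$. Hence there is $Z_k$ with $Q_{d_k}(Z_k)\subset\ell_k\omega_1$ and
$$\int_{Q_{t_k}(Z_k)\times\omega_2}|\grad(u_{\ell_k}-u_\infty)|^q\ge c\,t_k^n\,\ell_k^{-\frac1{q-1}}\ge c\,t_k^{n+1}d_k^{-\frac1{q-1}} .$$
The quantity in the statement is therefore at least $c\,2^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{C02} M. Chipot, \emph{$\ell$ Goes to Plus Infinity}, Birkh\"auser, Basel, 2002.

\bibitem{C15} M. Chipot, \emph{On the asymptotic behaviour of some problems of the calculus of variations}, J. Elliptic Parabol. Equ. 1 (2015), 307--323.

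\bibitem{C16} M. Chipot, \emph{Asymptotic Issues for Some Partial Differential Equations}, World Scientific, 2016.

\bibitem{CMR} M. Chipot, A. Mojsic and P. Roy, \emph{On some variational problems set on domains tending to infinity}, Discrete Contin. Dyn. Syst. 36 (2016), 3603--3621; arXiv:1602.02808.

\bibitem{CX} M. Chipot and Y. Xie, \emph{Some issues on the $p$-Laplace equation in cylindrical domains}, Proc. Steklov Inst. Math. 261 (2008), 287--294.

\bibitem{CY} M. Chipot and K. Yeressian, \emph{Exponential rates of convergence by an iteration technique}, C. R. Math. Acad. Sci. Paris 346 (2008), 21--26.

\bibitem{D} N. N. Dattatreya, \emph{Asymptotics of large solutions of $p$-Laplace equations on cylinders becoming unbounded}, arXiv:2505.23600.

\bibitem{ET} I. Ekeland and R. Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, Amsterdam, 1976.

\bibitem{LM} H. Le Dret and A. Mokrane, \emph{On problems in the calculus of variations in increasingly elongated domains}, arXiv:1705.01466.

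\end{thebibliography}

\end{document}
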